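\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\setenumerate{label={\normalfont(\roman*)}}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Lang}{\mathcal L}
\newcommand{\N}{\mathbf N}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A finitary Cobham--Durand theorem]{Common factors of substitutive sequences and an effective finitary Cobham--Durand theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

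\begin{abstract}
We show that every common factor of two substitutive sequences is a concatenation of boundedly many words, each of which either has a bounded period or is produced in the two sequences by words with multiplicatively dependent growth rates. The substitutions need not be primitive or growing, and the bound is computable. When all growth rates are independent, the common factors form a finite union of languages of ultimately periodic words, and we give an algorithm that finds this union. For automatic sequences this answers a question of Byszewski, Konieczny and Krawczyk. The theorems of Cobham and Durand are recovered along the way.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper a \emph{substitution} on a finite alphabet $\A$ is any nonerasing morphism $\varphi\colon\A^*\to\A^*$. If $\varphi(a_0)$ begins with $a_0$ and has length at least two, then the words $\varphi^n(a_0)$ converge to a fixed point $a=a_0a_1\cdots$. We always assume that each letter occurs in $a$. The image $x=\pi(a)$ under a letter-to-letter coding is called \emph{substitutive}. Every morphic sequence has this form \cite[Ch.~7]{AS}. The \emph{growth rate} of a nonempty word $u\in\A^*$ is
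\[
\rho(u)=\lim_{n\to\infty}|\varphi^n(u)|^{1/n},
\]
which is the largest of the growth rates of its letters. The largest growth rate of all is the \emph{dominant eigenvalue} of $\varphi$. Numbers $\alpha,\beta\geq1$ are \emph{multiplicatively independent} if $\alpha^i\neq\beta^j$ for all pairs of integers $(i,j)\neq(0,0)$. In particular, independent numbers are greater than $1$.

Throughout, $x=\pi(a)$ and $y=\pi'(b)$ are substitutive sequences obtained from substitutions $\varphi$ and $\psi$ with dominant eigenvalues $\alpha$ and $\beta$. Durand \cite{Du11} proved that if $x=y$ and $\alpha,\beta$ are multiplicatively independent, then $x$ is ultimately periodic. For substitutions of constant length, that is, for automatic sequences, this is Cobham's theorem \cite{Co}.

Byszewski, Konieczny and Krawczyk \cite[Thm.~C]{BKK} obtained a finitary form of Cobham's theorem. They showed that the common factors of two automatic sequences in independent bases form a finite union of languages $\Lang({}^\omega vuw^\omega)$, where $u,v,w$ are possibly empty words and $\Lang$ denotes the set of factors. They also proved that every nonempty such union occurs. Two problems remained. Their proof uses compactness, and they asked whether the union can be computed \cite[Question~3.10]{BKK}. Secondly, their statement is false in the setting of Durand's theorem: a substitution with dominant eigenvalue $2+\sqrt2$ can contain the Thue--Morse substitution on a subalphabet \cite[Remark~3.5]{BKK}. So it was not clear what a finitary form of Durand's theorem should say.

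We resolve both problems. Call a nonempty word \emph{resonant} if it can be written as $\pi(u)=\pi'(v)$, where $u\in\Lang(a)$ and $v\in\Lang(b)$ have multiplicatively dependent growth rates. The Thue--Morse factors in the example above are resonant. Our main result says that resonance and periodicity are the only sources of common factors. It makes no assumption on the two sequences.

\begin{introtheorem}\label{A}
For any substitutive sequences $x$ and $y$ there is a constant $C$, computable from the substitutions and codings, with the following property. Every common factor of $x$ and $y$ is a concatenation of at most $C$ words, each of which is resonant or has a period not exceeding $C$.
\end{introtheorem}

If resonance is impossible, we obtain a complete and effective description.

\begin{introtheorem}\label{B}
Assume that the growth rate of each letter of $\varphi$ is multiplicatively independent of the growth rate of each letter of $\psi$. Then there are possibly empty words $u_i,v_i,w_i$ such that
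\[
\Lang(x)\cap\Lang(y)=\bigcup_{i=1}^r\Lang({}^\omega v_iu_iw_i^\omega),
\]
and there is an algorithm that computes such words from the substitutions and codings.
\end{introtheorem}

Every letter of a substitution of constant length $k$ has growth rate $k$. Theorem~\ref{B} therefore contains the structural part of \cite[Thm.~C]{BKK} and answers \cite[Question~3.10]{BKK} positively. Our method also gives the following effective form of Durand's theorem.

\begin{introtheorem}\label{C}
If $\alpha$ and $\beta$ are multiplicatively independent, then one can compute $p$ and $N$ such that every common prefix of $x$ and $y$ has period $p$ after its first $N$ letters are deleted.
\end{introtheorem}

Apart from \cite{BKK}, the closest earlier results assume that the two sequences coincide, or at least that their languages do. We mention the work of Fagnot \cite{Fa} on automatic sequences and that of Durand \cite{Du98,Du02,Du11} on substitutions. Mol, Rampersad, Shallit and Stipulanti \cite{MRSS} bounded the common prefixes of automatic sequences explicitly and raised the problem of common factors. The proof in \cite{BKK} relies on Fagnot's theorem, and through it on Cobham's. We use no theorem of Cobham type. The only deep input is Baker's bound for linear forms in logarithms.

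We do borrow several ideas. Passing to an idempotent power and describing the lengths of periodic runs by recurrences follow \cite{BKK,Fa,Du02}. Lemma~\ref{baker} is essentially due to Mignotte \cite{Mi}. Producing a period from two nearly equal displacements is the idea of Krebs's proof of Cobham's theorem \cite{Kr}. The descent through interlocking gaps in Section~3 is modelled on Newhouse's gap lemma \cite{Ne}.

Section~1 studies a single substitution, and in particular the distribution of its letters of maximal growth. In Section~2 we show that a common factor is periodic wherever these letters are dense for both substitutions, and we deduce Theorem~\ref{C}. Section~3 treats the remaining configurations and proves Theorems~\ref{A} and~\ref{B}. It ends with a discussion of what the method does not give.

\section{Preliminaries}

\subsection*{Words and growth}
An integer $p\geq1$ is a \emph{period} of a word $w$ if $w_i=w_{i+p}$ whenever both letters exist. A \emph{$p$-break} of a word or sequence $w$ is a position $i$ with $w_i\neq w_{i+p}$. We use the Fine--Wilf theorem in the following form: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

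The factorisation $a=\varphi^n(a_0)\varphi^n(a_1)\cdots$ divides the positions of $a$ into intervals. We call them the \emph{blocks of level $n$}. The block occupied by $\varphi^n(a_i)$ has \emph{type} $a_i$.

All implied constants and thresholds below can be computed from the given data. They come from explicit linear recurrences and finite searches, and we comment on computability only where more is needed. Recall that the factors of given length of a substitutive sequence can be listed.

Replacing $\varphi$ by $\varphi^k$ keeps $a$ and raises all growth rates to the power $k$. It therefore does not affect multiplicative dependence. Every self-map of a finite set has an idempotent power. Applying this to the action of $\varphi$ on subsets of $\A$, we may assume, for both $\varphi$ and $\psi$, that
\begin{equation}\label{idem}
\text{for each letter $c$, the set of letters of $\varphi^n(c)$ is the same for all $n\geq1$.}
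\end{equation}
The relation ``$c'$ occurs in $\varphi(c)$'' is then transitive. So the incidence matrix is block triangular, and each diagonal block is either positive or the $1\times1$ zero matrix.

For an algebraic number $\lambda>1$, a \emph{$\lambda$-sequence} is a sequence of the form
\[
G(n)=P(n)\lambda^n+O(\sigma^n),\qquad \sigma<\lambda,
\]
where $P$ is a polynomial with real algebraic coefficients and positive leading coefficient. Sums of $\lambda$-sequences and their sequences of partial sums are again $\lambda$-sequences.

Let $u$ be a nonempty word. Restrict the incidence matrix to the letters of the words $\varphi^n(u)$, $n\geq0$, and let $\lambda$ be its spectral radius. By the Perron--Frobenius theorem, $\lambda$ is its only eigenvalue of modulus $\lambda$, and $|\varphi^n(u)|\gg\lambda^n$. Hence $\lambda=\rho(u)$. Thus $|\varphi^n(u)|$ is a $\rho(u)$-sequence if $\rho(u)>1$, and grows at most polynomially otherwise.

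\begin{lemma}\label{baker}
Let $G$ be a $\lambda$-sequence and $H$ a $\mu$-sequence, with $\lambda,\mu$ multiplicatively independent. Then the solutions of $G(n)=H(m)$ are effectively bounded.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the two polynomials. For a large solution we have $m\asymp n$ and
\[
\Lambda:=\log\frac{P(n)}{Q(m)}+n\log\lambda-m\log\mu=O(e^{-cn})
\]
for some $c>0$. The logarithmic Weil height $h$ satisfies $h(P(n)/Q(m))=O(\log n)$.

The Baker--W\"ustholz theorem \cite{BW} states the following. If $\gamma_1,\gamma_2,\gamma_3$ are positive elements of a fixed real number field and $b_i$ are integers with $|b_i|\leq B$, where $B\geq3$, then $\sum b_i\log\gamma_i$ is zero or has absolute value at least $\exp(-C_1\log B\prod(1+h(\gamma_i)))$, with $C_1$ effective. So $\Lambda\neq0$ gives $n\ll(\log n)^2$.

If $\Lambda=0$, then $h(\lambda^n\mu^{-m})=O(\log n)$. Consider the vectors $(\log|\lambda|_v)_v$ and $(\log|\mu|_v)_v$, indexed by the places of the field. They lie in a discrete group and are linearly independent over $\mathbf Q$, hence also over $\mathbf R$. Therefore $h(\lambda^n\mu^{-m})\gg n$, and again $n$ is bounded.
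\end{proof}

\subsection*{Gaps and breaks}
Let $\M\subset\A$. An \emph{$\M$-gap} is a word $g$ with no letter in $\M$ such that $cgc'\in\Lang(a)$ for some $c,c'\in\M$. We call $\M$ \emph{stable} if a letter $c$ lies in $\M$ exactly when $\varphi(c)$ contains a letter of $\M$.

Suppose that $\M$ is stable and $c\in\M$. Let $\first(c)$ and $\last(c)$ be the first and last letters of $\varphi(c)$ that belong to $\M$. Let $P_n(c)$ and $S_n(c)$ be the longest prefix and suffix of $\varphi^n(c)$ with no letter in $\M$. Then
\begin{equation}\label{tails}
S_n(c)=S_{n-1}(\last c)\,\varphi^{n-1}(S_1(c)),\qquad
P_n(c)=\varphi^{n-1}(P_1(c))\,P_{n-1}(\first c).
\end{equation}
Take an occurrence of an $\M$-gap, and let $n$ be the largest level at which the two letters bounding it lie in different blocks. The gap then equals
\begin{equation}\label{gap}
S_n(c)\,\varphi^n(z)\,P_n(c'),
\end{equation}
where $c,c'\in\M$, the word $z$ has no letter in $\M$, and $czc'$ is a factor of the image of a letter.

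\begin{lemma}\label{gaps}
For every $\M\subset\A$ there are a power $\tau$ of $\varphi$ and finitely many quintuples of words $(s_0,s,w,t,t_0)$ such that each $\M$-gap equals $s_0g_nt_0$ for one of the quintuples and some $n\geq0$, where
\[
g_n=s\,\tau(s)\cdots\tau^{n-1}(s)\;\tau^n(w)\;\tau^{n-1}(t)\cdots\tau(t)\,t .
\]
If $\M$ is stable, we can arrange that $s_0=t_0=\epsilon$ and that every $g_n$ is a factor of $a$ with no letter in $\M$.
\end{lemma}

\begin{proof}
Let $\M$ be stable. Pass to a power $\tau$ for which the maps $\first$ and $\last$ are idempotent. By \eqref{tails}, the word \eqref{gap} with $n\geq1$ equals $g_{n-1}$ for
\[
s=S_1(\last c),\qquad w=S_1(c)\tau(z)P_1(c'),\qquad t=P_1(\first c').
\]
For $n=0$ it equals $g_0$ with $(s,w,t)=(\epsilon,z,\epsilon)$. In both cases all the words $g_n$ are factors of $a$ that avoid $\M$.

For general $\M$, let $\M'$ be the set of letters whose image contains a letter of $\M$. By \eqref{idem}, this set is stable and does not change when we pass to a power. Since $a=\tau(a)$, an $\M$-gap is either a factor of the image of a letter, or has the form $s_0\tau(g)t_0$ with $g$ an $\M'$-gap and $s_0,t_0$ of bounded length. The claim follows from the stable case.
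\end{proof}

\begin{lemma}\label{runs}
For each $p\geq1$ there are a constant $D$ and a finite list of sequences with the following property. Let $i<j$ be consecutive $p$-breaks of $x$, and suppose that $\rho(a_h)>1$ for some $h$ with $i+D<h<j-D$. Then $j-i$ is a term of a $\lambda$-sequence from the list, where $\lambda$ is a positive integer power of $\rho(c)$ for some letter $c$ with $\rho(c)\geq\rho(a_h)$.
\end{lemma}

\begin{proof}
Regard the factors $z$ of $a$ of length $p+1$ as letters. Let $\tilde\varphi(z)$ list the first $|\varphi(z_0)|$ factors of length $p+1$ of $\varphi(z)$. The sequence $(a_i\cdots a_{i+p})_{i\geq0}$ is a fixed point of $\tilde\varphi$, and $|\tilde\varphi^n(z)|=|\varphi^n(z_0)|$.

Apply Lemma~\ref{gaps} to $\tilde\varphi$ and $\M=\{z\mid\pi(z_0)\neq\pi(z_p)\}$, and let $D$ exceed the lengths of all the words $s_0,t_0$. For one of the quintuples and some $n$,
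\[
j-i=1+|s_0t_0|+|\tau^n(w)|+\sum_{l<n}|\tau^l(st)|.
\]
The position $h$ lies in $g_n$, so $swt$ has growth rate at least $\rho(a_h)$ under $\tilde\varphi$. The right-hand side is therefore a sequence of the required kind.
\end{proof}

\subsection*{Fast and slow letters}
Assume in this subsection that $\alpha>1$. A letter is \emph{fast} if its growth rate is $\alpha$. A letter or word is \emph{slow} if it contains no fast letter. The set of fast letters is stable, and from now on $\first$, $\last$, $P_n$ and $S_n$ refer to this set. Writing $\varphi(a_0)=a_0z$, we have $a=a_0z\varphi(z)\cdots$ and $\rho(a_0)=\rho(z)=\alpha$. So every slow factor of $a$ lies in a gap between two fast letters.

Fix $\sigma\in(1,\alpha)$ such that $|\varphi^n(c)|\ll\sigma^n$ for all slow letters $c$. By \eqref{tails} and \eqref{gap}, there is a constant $C_0$ such that
\begin{equation}\label{slowbound}
\text{a slow factor of a block of level $n$ has length at most $C_0\sigma^n$.}
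\end{equation}

The first lemma will allow us to argue by induction on the number of growth rates.

\begin{lemma}\label{slowsystem}
There is a substitution $\varphi^-$ with a fixed point $a^-$ that has the following properties. Its alphabet consists of the slow letters of $\varphi$ and some new letters. On the slow letters it agrees with a power of $\varphi$. It has fewer distinct growth rates greater than $1$ than $\varphi$ has. The factors of $a^-$ without new letters are exactly the slow factors of $a$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{gaps} to the set of fast letters. This gives $\tau$ and triples $(s_i,w_i,t_i)$ of slow words, $1\leq i\leq r$. Let $\varphi^-$ agree with $\tau$ on the slow letters, and define it on new letters by
\[
\diamondsuit\mapsto\diamondsuit\heartsuit_1\cdots\heartsuit_r,\qquad
\heartsuit_i\mapsto\spadesuit_iw_i\clubsuit_i,\qquad
\spadesuit_i\mapsto\spadesuit_is_i,\qquad
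\clubsuit_i\mapsto t_i\clubsuit_i .
\]
The $(n+1)$-st iterate sends $\heartsuit_i$ to $\spadesuit_ig_n\clubsuit_i$. So the fixed point beginning with $\diamondsuit$ has the required factors. The growth rate of a new letter is either $1$ or that of a slow letter.
\end{proof}

The next lemma says that only finitely many things can follow a long slow word, and that fast letters are dense in all of them.

\begin{lemma}\label{flanks}
There is a finite set of infinite words, called \emph{right flanks}, that contains $a$ and has the following properties for every $\kappa\in(\log\sigma/\log\alpha,1)$ and a suitable $R_0=R_0(\kappa)$.
\begin{enumerate}
\item In a prefix of length $\ell\geq R_0$ of a right flank, all slow factors are shorter than $(\ell/2)^\kappa$.
\item Let $gq\in\Lang(a)$, where $g$ is slow, $q$ begins with a fast letter, and $|g|\geq\max(R_0,|q|^\kappa)$. Then $q$ is a prefix of a right flank.
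\end{enumerate}
There is also a finite set of backwards infinite \emph{left flanks} satisfying the mirror images of \textup{(i)} and \textup{(ii)}.
\end{lemma}

\begin{proof}
We may pass to a power for which $\first$ is idempotent. For a fast letter $c$ write $\varphi^n(c)=P_n(c)Q_n(c)$. Then $|Q_n(c)|\gg\alpha^n$, and $Q_n(c)$ begins with $Q_{n-1}(\first c)$. If $\first e=e$, the words $Q_n(e)$ therefore converge to an infinite word. These limits are the right flanks. For $e=a_0$ we obtain $a$.

A prefix of length $\ell$ of a right flank lies in some $Q_n(e)$ with $\alpha^n\ll\ell$. By \eqref{slowbound}, its slow factors have length $O(\ell^{\log\sigma/\log\alpha})$. This gives (i).

For (ii), let $n$ be the largest integer with $C_0\sigma^n<|g|$. Consider the block of level $n$ that contains the first letter of $q$, and let $c$ be its type. By \eqref{slowbound}, this block has no earlier fast letter. So from this position on, $a$ begins with $Q_{n-1}(\first c)$. That word is a prefix of a right flank. Its length is $\gg|g|^{\log\alpha/\log\sigma}$, which exceeds $|g|^{1/\kappa}\geq|q|$ if $R_0$ is large.

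The left flanks are obtained in the same way from $\last$ and $S_n$.
\end{proof}

Call a fast letter $c$ \emph{pure} if $c$ occurs in $\varphi(c')$ for every fast letter $c'$ of $\varphi(c)$. By transitivity, the image of each fast letter contains a pure letter. If $c$ is pure, then $c$ occurs in $\varphi(c)$, and the fast letters of $\varphi(c)$ are all pure and form a single diagonal block of the incidence matrix. This block is positive with Perron eigenvalue $\alpha$. Hence
\begin{equation}\label{pure}
\text{for pure $c$ we have $|\varphi^n(c)|\asymp\alpha^n$, and $c$ occurs $\gg\alpha^n$ times in $\varphi^n(c)$.}
\end{equation}
A block of $a$ is called fast, slow or pure if its type is.

\begin{lemma}\label{cover}
For every $\delta>0$ there is $m_0$ with the following property. Let $m\geq m_0$ and $\nu<1$. If an interval $J$ is long enough in terms of $\delta,m,\nu$, and $a$ has no slow factor of length at least $|J|^\nu$ on $J$, then pure blocks of level $m$ cover all but $\delta|J|$ positions of $J$.
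\end{lemma}

\begin{proof}
Choose $n$ with $\alpha^n\asymp|J|^{(1+\nu)/2}$. All blocks of level $n$ have length $o(|J|)$. The fast ones have length $\gg\alpha^n$, and the stretches of $J$ between them have length less than $|J|^\nu=o(\alpha^n)$. So the fast blocks of level $n$ inside $J$ cover all but $o(|J|)$ positions. It thus suffices to consider $\varphi^n(c)$ for a fast letter $c$, with $m$ fixed and $n\to\infty$.

We have $|\varphi^n(c)|\asymp(n+1)^d\alpha^n$ for some $d$. Hence the slow blocks of level $m$ in $\varphi^n(c)$ have total length
\[
\ll\sigma^m|\varphi^{n-m}(c)|\ll(\sigma/\alpha)^m|\varphi^n(c)|.
\]
This is at most $\frac\delta2|\varphi^n(c)|$ if $m_0$ is large.

Let $N_i$ be the number of fast letters of $\varphi^i(c)$ that are not pure. It remains to show that $N_n=o(|\varphi^n(c)|)$. We have $N_i=Q(i)\alpha^i+O(\lambda^i)$ with $Q$ a polynomial and $\lambda<\alpha$, so we may assume $Q\neq0$. For each letter counted by $N_i$, $i<n$, choose a pure letter in its image. This pure letter produces a block of length $\gg\alpha^{n-i}$ in $\varphi^n(c)$. All these blocks are disjoint, because descendants of pure letters are pure or slow. Therefore $|\varphi^n(c)|\gg\sum_{i<n}N_i\alpha^{n-i}\gg nN_n$.
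\end{proof}

\section{Common factors with dense fast letters}

In this section $\alpha$ and $\beta$ are multiplicatively independent. Fix $\kappa<1$ and $R_0$ such that Lemma~\ref{flanks} holds for both substitutions, and put $\kappa'=(1+\kappa)/2$.

Let $w$ be a common factor, with a chosen occurrence in $x$ and a chosen occurrence in $y$. Then $w=\pi(u)=\pi'(v)$ for the corresponding factors $u$ of $a$ and $v$ of $b$. We call $u$ and $v$ the two \emph{sides} of $w$. We align $a$ and $b$ along these occurrences, so that blocks of $\varphi$ and blocks of $\psi$ can be compared. An interval of positions of $w$ is \emph{slow} if at least one of the two sides is slow on it. None of the constants below depends on $w$ or on the occurrences.

\begin{lemma}\label{local}
There is an integer $p$ with the following property. Let $J$ be a sufficiently long interval in $w$ that contains no slow interval of length at least $|J|^\kappa$. Then $w$ has period $p$ on a subinterval of $J$ of length at least $|J|^{\kappa'}$.
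\end{lemma}

\begin{proof}
By \eqref{pure}, there is $\delta_0>0$ such that $|\varphi^{k-1}(c)|\geq2\delta_0\alpha^k$ for all pure $c$ and all $k\geq1$. We shall choose large constants $A,r,r',k_0$, in this order, depending only on $\varphi$ and $\psi$.

\smallskip
{\bf Step I} (a dichotomy for pure letters). Let $c$ be a pure letter of $\varphi$ and put $E_k=\pi(\varphi^k(c))$. Each $E_{k-1}$ is a factor of $E_k$. Let $q_c$ be the least period of $E_{k_0}$. We can decide whether $q_c$ is a period of every $E_k$ by listing their factors of length $q_c+1$. If it is, we call $c$ \emph{periodic}.

Otherwise, let $k=k(c)>k_0$ be the first index for which it is not. We claim that
\begin{equation}\label{aper}
\text{$E_k$ has no period $q\leq\delta_0\alpha^k$.}
\end{equation}
Such a $q$ would be a period of $E_{k-1}$, whose least period is $q_c$. Since $q_c\leq q\leq|E_{k-1}|/2$, the Fine--Wilf theorem would give $q_c\mid q$. As $E_{k-1}$ contains a full period of $E_k$, the word $E_k$ would have period $q_c$. This contradicts the choice of $k$.

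Let $p$ be the product of all the numbers $q_c$.

\smallskip
{\bf Step II} (a pure block in $J$). Let $n$ be the least integer such that $|\varphi^n(c)|\geq|J|^{\kappa'}$ for all fast $c$. Then $\alpha^n\ll|J|^{\kappa'}$, so the $\varphi$-blocks of level $n+1$ have length $o(|J|)$. The middle third of $J$ contains a fast letter of $u$. Its block of level $n+1$ lies in $J$ and contains a pure block $B$ of level $n$. Let $c$ be the type of $B$.

If $c$ is periodic, then $B$ is the required subinterval. Suppose that it is not. Put $k=k(c)$, and define $m$ by $\beta^m\leq A\alpha^k<\beta^{m+1}$. We will reach a contradiction when $|J|$ is large.

\smallskip
{\bf Step III} (nested blocks of comparable size). By \eqref{pure}, the $\varphi$-blocks of level $k+r$ and type $c$ cover at least $\delta_1|B|$ positions of $B$, where $\delta_1>0$ depends only on $\varphi$. On $B$, the side $v$ has no slow factor of length at least $|B|^{\kappa/\kappa'}$. By Lemma~\ref{cover}, pure $\psi$-blocks of level $m+r'$ cover all but $\delta_1|B|/4$ positions of $B$, provided that $k_0$ and then $|J|$ are large.

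The $\varphi$-blocks above that contain an endpoint of one of these $\psi$-blocks have total length
\[
\ll\alpha^{k+r}\bigl(|B|\beta^{-m-r'}+1\bigr).
\]
This is at most $\delta_1|B|/4$ if $r'$ is large in terms of $r$ and $|J|$ is large. Hence some $\varphi$-block $B'\subset B$ of level $k+r$ and type $c$ lies inside a pure $\psi$-block $B''$ of level $m+r'$. Let $d$ be the type of $B''$.

\smallskip
{\bf Step IV} (two occurrences with nearly equal offsets). The block $B'$ contains $\gg\alpha^r$ blocks of level $k$ and type $c$. Each of them carries an occurrence of $E_k$.

The $\psi$-blocks of level $m$ in $B''$ are pure or slow. The slow ones have total length $o(\beta^m)$ as $m\to\infty$, because $r'$ is fixed. This is less than $|E_k|$ if $k_0$ is large. So each of our occurrences of $E_k$ either lies in a pure $\psi$-block of level $m$ or contains an endpoint of one. These pure blocks have length $\asymp A\alpha^k$, so only $O(\alpha^r/A+1)$ of them meet $B'$. If $A$ and then $r$ are large, it follows that $\gg\alpha^r$ of the occurrences lie inside a single pure $\psi$-block of level $m$.

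To each such occurrence attach the type of that $\psi$-block and the offset at which the occurrence starts in it. The offsets are $O(A\alpha^k)$. If $r$ is large in terms of $A$, then two occurrences have the same type $d'$ and offsets that differ by at most $\delta_0\alpha^k$.

The word $\pi'(\psi^m(d'))$ contains $E_k$ at both offsets. If the offsets were different, their difference would be a period of $E_k$, contrary to \eqref{aper}. So they are equal. The distance between the two occurrences is then also the distance between their two $\psi$-blocks, which means that
\[
|\varphi^k(z)|=|\psi^m(z')|.
\]
Here $z$ is a factor of $\varphi^r(c)$ beginning with $c$, and $z'$ is a factor of $\psi^{r'}(d)$ beginning with $d'$.

The pair $(z,z')$ lies in a finite set that does not depend on $k_0$. For each such pair, the left-hand side is an $\alpha$-sequence in $k$ and the right-hand side is a $\beta$-sequence in $m$. By Lemma~\ref{baker}, we can take $k_0$ so large that there is no solution with $k>k_0$. This is the desired contradiction.
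\end{proof}

\begin{proposition}\label{dense}
There are $p$ and $R$ with the following property. If an interval $J$ of length at least $R$ lies strictly between two $p$-breaks of $w$, then $J$ contains a slow interval of length at least $|J|^\kappa$.
\end{proposition}

\begin{proof}
Take $p$ from Lemma~\ref{local}, and suppose that a long interval $J$ contradicts the claim. Then $w$ has period $p$ on an interval $J'\subset J$ of length at least $|J|^{\kappa'}$. All but the last $p$ positions of $J'$ lie between two consecutive $p$-breaks $i<j$ of $w$. These correspond to consecutive $p$-breaks of $x$, and also of $y$.

The middle third of $J'$ is longer than $|J|^\kappa$, so it contains a fast letter of $u$ and a fast letter of $v$. Both are far from $i$ and $j$. Apply Lemma~\ref{runs} to $x$ and to $y$. It shows that $j-i$ is a common term of a $\lambda$-sequence and a $\mu$-sequence from two fixed finite lists, where $\lambda$ is a power of $\alpha$ and $\mu$ is a power of $\beta$. By Lemma~\ref{baker}, $j-i$ is bounded. Since $j-i\geq|J|^{\kappa'}-p$, so is $|J|$.
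\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $p$ and $R$ from Proposition~\ref{dense}. We can decide whether $x$ has a $p$-break. If it has none, there is nothing to prove. Otherwise compute the first one, $i$.

Suppose that a common prefix has a $p$-break $j\geq\max(2i+2,2R,R_0)$. The interval $J$ strictly between $i$ and $j$ has length at least $j/2$. Both $a$ and $b$ are right flanks. So by Lemma~\ref{flanks}(i), all slow intervals in $J$ are shorter than $(j/2)^\kappa\leq|J|^\kappa$. This contradicts Proposition~\ref{dense}.
\end{proof}

\section{Finitary version of Durand's theorem}

\subsection*{Interlocking slow intervals}
Proposition~\ref{dense} produces long slow intervals, but it does not bound their number. Slow intervals of the two sides could alternate many times with rapidly decreasing lengths. We show that in this case the end of the word repeats an earlier part of it, which is already understood.

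Call a word \emph{$T$-tame} if it has a period at most $T$, or equals $\pi(u)$ for a slow factor $u$ of $a$, or equals $\pi'(v)$ for a slow factor $v$ of $b$. Words of length at most $T$ are $T$-tame, and so are factors of $T$-tame words.

\begin{proposition}\label{tame}
If $\alpha$ and $\beta$ are multiplicatively independent, then there are $K$ and $T$ such that every common factor of $x$ and $y$ is a concatenation of at most $K$ words that are $T$-tame.
\end{proposition}

\begin{proof}
We keep the notation of Section~2. Take $p$ and $R$ from Proposition~\ref{dense}, with $R^\kappa\geq R_0$, and put $T=\max(p,R)$.

Let $I_0$ be the interval strictly between the first and the last $p$-break of $w$. It is empty if there are fewer than two breaks. The rest of $w$ is a concatenation of at most three tame words. So we need only decompose $w$ on $I_0$, and we may assume that $|I_0|\geq R$. Proposition~\ref{dense} applies to all subintervals of $I_0$.

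Let $G_0$ be a longest slow interval in $I_0$, so that $|G_0|\geq|I_0|^\kappa$. We treat the part $I_1$ of $I_0$ to the right of $G_0$. The part to the left is symmetric. Consider a side that is slow on $G_0$. By the maximality of $G_0$, this side begins with a fast letter on $I_1$, unless $I_1$ is empty. By Lemma~\ref{flanks}(ii), on $I_1$ it is a prefix of a right flank.

Suppose that we have constructed a final segment $I_t$ of $I_0$ on which one side, which we call the $t$-th side, is a prefix of a right flank. If $|I_t|<R$, we stop. Otherwise let $G_t$ be a longest slow interval in $I_t$, and split $I_t$ into consecutive intervals
\[
I_t=F_t\,G_t\,I_{t+1}.
\]
We have $|G_t|\geq|I_t|^\kappa$. By Lemma~\ref{flanks}(i), the $t$-th side is not slow on $G_t$, so the other side is. By Lemma~\ref{flanks}(ii) and its mirror image, that other side is a prefix of a right flank on $I_{t+1}$ and a suffix of a left flank on $F_t$. We take it as the $(t+1)$-st side and continue.

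\smallskip
{\bf Claim 1}: $|F_t|<R$.

On $F_t$, one side is a prefix of a right flank and the other is a suffix of a left flank. If $|F_t|\geq R$, then Lemma~\ref{flanks}(i) shows that all slow intervals in $F_t$ are shorter than $|F_t|^\kappa$. This contradicts Proposition~\ref{dense}.

\smallskip
{\bf Claim 2}: If $|I_{t+1}|\geq R$, then $|I_{t+1}|<|F_t|+|G_t|$.

The interval $G_{t+1}$ lies in $I_t$, and the $t$-th side is slow on it. By Lemma~\ref{flanks}(i),
\[
|I_{t+1}|^\kappa\leq|G_{t+1}|<(|I_t|/2)^\kappa .
\]
So $I_{t+1}$ takes up less than half of $I_t$.

\smallskip
By Claim~1, $w$ is a concatenation of two tame words on each interval $F_tG_t$. Let $N$ be the total number of right flanks of the two substitutions. If $|I_t|<R$ for some $t\leq N+1$, then $w$ is a concatenation of at most $2N+1$ tame words on $I_1$.

Otherwise there are $t<t'\leq N+1$ for which both the side and the flank are the same. The restriction of $w$ to $I_{t'}$ is then a prefix of its restriction to $I_t$. By Claim~2, it is even a prefix of the restriction to $F_tG_t$. It is therefore a concatenation of two tame words, and at most $2N+2$ tame words suffice on $I_1$.
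\end{proof}

\subsection*{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{A}]
We use induction on the number of distinct growth rates greater than $1$ of $\varphi$, plus the corresponding number for $\psi$. If $\alpha=1$ or $\beta=1$, every nonempty common factor is resonant. So let $\alpha,\beta>1$.

If $\alpha$ and $\beta$ are dependent, then a common factor $\pi(u)=\pi'(v)$ is resonant unless $u$ or $v$ is slow. If they are independent, we apply Proposition~\ref{tame}. In both cases it suffices, by symmetry, to decompose the common factors $\pi(u)$ with $u$ a slow factor of $a$.

Take $\varphi^-$ and $a^-$ from Lemma~\ref{slowsystem}. Extend $\pi$ by sending the new letters to a symbol that does not occur in $y$, and put $x^-=\pi(a^-)$. The words in question are common factors of $x^-$ and $y$, and the induction hypothesis applies to this pair.

It remains to check that a word resonant for $x^-$ and $y$ is also resonant for $x$ and $y$. Such a word occurs in $y$, so its preimage in $a^-$ has no new letter and is a factor of $a$. The growth rate of this preimage under $\varphi^-$ is a positive integer power of its growth rate under $\varphi$. The word is therefore resonant for $x$ and $y$.

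Each step is effective, so the resulting constant $C$ is computable.
\end{proof}

\subsection*{Computing the set of common factors}
Two standard devices are used below. One is the ultimate periodicity of iterated morphisms in a finite monoid, as in \cite{CT}. The other is the search for a downward closed set, as in \cite{VJ}.

\begin{proof}[Proof of Theorem~\ref{B}]
All growth rates exceed $1$, and there are no resonant words. Take $C$ from Theorem~\ref{A} and put $p=C!$.

\smallskip
{\bf Step I} (the breaks lie in a bounded window). If $i$ is a $p$-break of a common factor, then $i$ and $i+p$ lie in different pieces of its decomposition. So a common factor has at most $Cp$ breaks. By Lemmas~\ref{runs} and~\ref{baker}, the distance between consecutive breaks has a computable bound. Hence there is a computable $L\geq p$ such that, in any common factor with first break $i$ and last break $j$, the interval $[i,j+p]$ has length at most $L$.

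\smallskip
{\bf Step II} (the structure of the set). Let $z$ be a word with $p\leq|z|\leq L$. Write $z(i,j)$ for the word obtained by adding $i$ letters on the left and $j$ letters on the right of $z$ without creating a new $p$-break. We allow $i,j\in\N\cup\{\infty\}$. Every such word has the form ${}^\omega vuw^\omega$.

By Step~I, each common factor of length at least $p$ equals some $z(i,j)$ with $i,j$ finite. The set
\[
D_z=\{(i,j)\in\N^2\mid z(i,j)\in\Lang(x)\cap\Lang(y)\}
\]
is downward closed. By Dickson's lemma, it is a finite union of rectangles $\{(i,j)\mid i\leq i_0,\ j\leq j_0\}$ with $i_0,j_0\in\N\cup\{\infty\}$. So $\Lang(x)\cap\Lang(y)$ is the union of the corresponding languages $\Lang(z(i_0,j_0))$ and of the languages of the finitely many common factors shorter than $p$. This proves the first assertion.

\smallskip
{\bf Step III} (testing a rectangle). We show that the inclusion $\Lang(z(i_0,j_0))\subset\Lang(x)$ is decidable. The same then holds for $y$. The case of finite $i_0,j_0$ is clear.

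Let $i_0=j_0=\infty$. Let $\mathcal R$ be the regular language of the words $t_1\#t_2\#t_3$ such that $t_1t_2t_3=z(i,j)$ for some $i\geq|t_1|$ and $j\geq|t_3|$. The inclusion holds if and only if, for infinitely many $n$, there is a factor $c_1c_2c_3c_4$ of $a$ of length four with
\begin{equation}\label{test}
\pi(\varphi^n(c_1))\,\#\,\pi(\varphi^n(c_2c_3))\,\#\,\pi(\varphi^n(c_4))\in\mathcal R .
\end{equation}
The condition is sufficient because the lengths of all blocks tend to infinity. To see that it is necessary, take $n$ such that all blocks of level $n$ are longer than $z$, and take an occurrence of $z(i,j)$ with $i,j$ very large. Two consecutive blocks cover its central copy of $z$, and they and their two neighbours lie inside the occurrence.

Condition \eqref{test} depends only on the tuple of images of the words $\pi(\varphi^n(c))$, $c\in\A$, in the finite syntactic monoid of $\mathcal R$. The tuple for $n$ determines the tuple for $n+1$. So these tuples form a computable ultimately periodic sequence, and the condition can be decided.

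If only $i_0$ is infinite, use three blocks and the language of the words $t_1\#t_2$ such that $t_1t_2$ begins with $z(i,j_0)$ for some $i\geq|t_1|$. The case where only $j_0$ is infinite is symmetric.

\smallskip
{\bf Step IV} (the algorithm). For each $z$, run through all finite unions $D$ of rectangles. Step~III decides whether $D\subset D_z$. The reverse inclusion holds exactly when none of the finitely many minimal elements of $\N^2\setminus D$ lies in $D_z$, and this is also decidable. By Step~II, the search ends with $D=D_z$.
\end{proof}

\begin{remark}
Theorem~\ref{A} does not describe the resonant words themselves. In particular it gives no information on words produced entirely by letters of growth rate $1$, since $1$ is dependent on every number. Such letters cannot be allowed in Theorem~\ref{B}. The sequences $\prod_{n\geq0}10^{2^n}$ and $\prod_{n\geq1}10^n$ are substitutive with dominant eigenvalues $2$ and $1$. They share the factor $10^k1$ exactly when $k$ is a power of $2$, so their common factors do not form a regular language. In this example each common factor still consists of boundedly many periodic pieces, which suggests the following question.
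\end{remark}

\begin{question}
Does Theorem~\ref{A} remain true if resonance is required to mean that $\rho(u)^i=\rho(v)^j$ for some \emph{positive} integers $i$ and $j$?
\end{question}

\end{document}
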